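\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mean}[1]{\bigl\langle #1\bigr\rangle}

\begin{document}

\title{Cyclotomic polynomials with coefficients in $\{-1,1\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11C08; Secondary 11R09, 11B83}
\keywords{Littlewood polynomials, cyclotomic polynomials, Borwein--Choi conjecture, root squaring}

\begin{abstract}
Borwein and Choi conjectured in 1999 that a polynomial of degree $N-1$ with coefficients $\pm1$ and all its roots on the unit circle has the form $\pm\Phi_{p_1}(\pm x)\Phi_{p_2}(\pm x^{p_1})\cdots\Phi_{p_r}(\pm x^{p_1\cdots p_{r-1}})$, where $N=p_1\cdots p_r$ and the $p_i$ are primes. They proved this for odd $N$. We prove it for every $N\equiv2\pmod4$, for every $N$ with at most two distinct odd prime factors, and for every $N$ whose odd part is a product of three distinct primes. In particular it holds for all $N<1260$. The general case remains open. The proof rests on two results valid for all $N$. The first is a rigidity statement modulo $4$, by which the signs of the coefficients are governed by a set of divisors of $N$. The second is a descent: a step of root squaring, followed by a square root, preserves the property that all non-constant coefficients of an associated rational function lie in $\{-2,0,2\}$.
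\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classification}
A \emph{Littlewood polynomial of length $N$} is a polynomial
\[
P(x)=a_0+a_1x+\dots+a_{N-1}x^{N-1},\qquad a_k\in\{-1,1\}.
\]
We call $P$ \emph{cyclotomic} if all its roots lie on the unit circle. By Kronecker's theorem it is then, up to sign, a product of the irreducible cyclotomic polynomials $\Phi_n$. These are exactly the Littlewood polynomials of Mahler measure $1$. They are the exceptional case in Lehmer's problem for polynomials with odd coefficients \cite{BDM}, and their norms are studied in \cite{BCF,Erdelyi}.

Two operations preserve this class. One may replace $P(x)$ by $\pm P(\pm x)$. One may also replace it by $\Phi_p(x)P(x^p)$ for a prime $p$, which repeats each coefficient $p$ times. Borwein and Choi \cite{BC} conjectured that the whole class is generated in this way from the constant $1$.

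\begin{conjecture}[Borwein--Choi]\label{conj}
Every cyclotomic Littlewood polynomial of length $N$ has the form
\begin{equation}\label{eq:product}
\pm\Phi_{p_1}(\pm x)\,\Phi_{p_2}(\pm x^{p_1})\cdots\Phi_{p_r}(\pm x^{p_1\cdots p_{r-1}}),
\end{equation}
where $N=p_1\cdots p_r$ and the $p_i$ are primes, not necessarily distinct.
\end{conjecture}

To our knowledge, the lengths for which this has been proved, apart from finite computations, are the odd ones \cite{BC} and those with at most one odd prime factor \cite{AC}. Our main result is the following.

\begin{theorem}[Classification]\label{thm:main}
Write $N=2^tM$ with $M$ odd. Conjecture~\ref{conj} holds for $N$ in each of the following cases:
\begin{enumerate}
\item[(i)] $t\le1$, with $M$ arbitrary;
\item[(ii)] $M$ has at most two distinct prime factors, with $t$ arbitrary;
\item[(iii)] $M$ is a product of three distinct primes, with $t$ arbitrary.
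\end{enumerate}
\end{theorem}

Case (i) settles the conjecture for all polynomials of degree congruent to $1$ modulo $4$, and raises the density of the lengths for which it is known from $1/2$ to $3/4$. We do not prove the conjecture in full. The smallest length not covered is $1260=4\cdot9\cdot5\cdot7$, and Section~\ref{sec:questions} isolates a statement that would settle all remaining lengths.

\begin{corollary}[Count]\label{cor:count}
Let $N\ge2$ be as in Theorem~\ref{thm:main}. There are exactly $4H(N)$ cyclotomic Littlewood polynomials of length $N$, where $H(N)$ is the number of ordered factorisations of $N$ into integers greater than $1$.
\end{corollary}

\subsection{Rigidity modulo $4$, and descent}
For $d\ge1$ put
\[
c_d(x):=\frac{1+x^d}{1-x^d}.
\]
Since $c_d(e^{i\theta})=i\cot(d\theta/2)$, we call a finite product $F=\prod_dc_d^{h_d}$ with $h_d\in\ZZ$ a \emph{tangent product}. Its \emph{support} is $S(F):=\{d:h_d\ne0\}$, and we write $F=1+\sum_{k\ge1}F_kx^k$. We say that $F$ is
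\begin{itemize}
\item \emph{reduced} if $F_k\in\{-2,0,2\}$ for all $k\ge1$;
\item \emph{alternating} if all coefficients of $F(x)/(1-x)$ are $\pm1$.
\end{itemize}
An alternating tangent product is reduced.

\begin{theorem}[Rigidity modulo $4$]\label{thm:mod4}
Let $P$ be a cyclotomic Littlewood polynomial of any length $N$, with $a_0=1$. Then
\[
F_P(x):=\frac{(1-x)P(x)}{1-x^N}
\]
is an alternating tangent product whose support consists of divisors of $N$. If $D$ is the set of proper divisors $d$ of $N$ for which $h_d$ is odd, then
\begin{equation}\label{eq:signs}
a_k=(-1)^{\sum_{d\in D}\lfloor k/d\rfloor}\qquad(0\le k<N).
\end{equation}
\end{theorem}

The products \eqref{eq:product} correspond to the sets $D$ that are totally ordered by divisibility (Section~\ref{sec:count}). The problem is to exclude all other sets.

The \emph{even factor} of a tangent product $F$ is $E:=\prod_{d\text{ even}}c_d^{h_d}$. Since $c_d(-x)=c_d(x)^{-1}$ for odd $d$,
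\begin{equation}\label{eq:square}
F(x)F(-x)=E(x)^2.
\end{equation}
For $k\in\ZZ$ we put
\[
\alpha(k):=\prod_{d\mid k,\ d\text{ odd}}(-1)^{h_d},\qquad
\beta(k):=\prod_{d\mid k,\ d\text{ even}}(-1)^{h_d},\qquad \eta:=\alpha(0).
\]

\begin{theorem}[Descent]\label{thm:descent}
If a tangent product $F$ is reduced, then so is its even factor $E$. Moreover $\alpha(k)=\eta$ for every $k$ with $\beta(k)=-1$.
\end{theorem}

\begin{example}
The polynomial $P=\Phi_3(x)\Phi_2(-x^3)\Phi_2(-x^6)$ has length $12$ and $D=\{3,6\}$. Here
\[
F_P=c_3^{-1}c_6^{-1}=1-2x^3+2x^9-2x^{15}+\cdots,\qquad
E=c_6^{-1}=1-2x^6+2x^{12}-\cdots.
\]
\end{example}

\subsection{Overview of the proof}
All Littlewood polynomials of length $N$ agree modulo $2$, and this forces $F_P$ to be a tangent product. Modulo $4$ a tangent product depends linearly on its exponents. A number in $\{-1,1\}$ is determined by its residue modulo $4$, so Theorem~\ref{thm:mod4} follows.

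For the descent we compare the growth of the coefficients on the two sides of \eqref{eq:square}. This expresses the mean square of the coefficients of $E$ as a signed mean square of those of $F$, and the latter is determined by the congruence modulo $4$. The result is at most the smallest value that the same congruence allows for $E$. Hence equality holds, and every coefficient of $E$ is as small as it can be.

When $F$ is alternating, the same comparison for coefficients at distance $2$ gives a second inequality that must be an equality. It severely restricts the possibility of a coprime pair formed by an odd and an even element of the support (Proposition~\ref{prop:coprime}). On the other hand, in a minimal counterexample the least odd element has no prime factor that divides all the even elements (Lemma~\ref{lem:least}). The hypothesis on $N$ is used only in the last step, to play these two facts against each other.

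\subsection{Relation to previous work}
Borwein and Choi \cite{BC} proved their conjecture for $N$ odd and for $N$ a power of $2$. Akhtari and Choi \cite{AC}, following work of Thangadurai \cite{Thangadurai}, proved it for $N=2^ap^b$ and for separable polynomials. Hong and Cao \cite[Corollary~3.12]{HC} treated separable polynomials, the lengths $2p^b$, and those polynomials of length $2M$ that have no factor $\Phi_{4d}$ with $d\mid M$.

Our strategy comes from Blattner's classification of nilpotent tridiagonal matrices with entries in $\{-1,0,1\}$ \cite{Blattner}, which extends \cite{BlattnerCorless}. There, too, the problem has a unique solution modulo $2$, becomes linear modulo $4$, and is reduced to a smaller problem by extracting a square root. In \cite{Blattner} the passage to the smaller problem rests on a linear independence statement over $\FF_2$. Here it rests on the mean square argument of Theorem~\ref{thm:descent}.

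Two further ingredients are not new. Lemma~\ref{lem:mod2} is a reformulation of the description in \cite{BC} of the cyclotomic polynomials with odd coefficients, where root squaring is also the main tool. Lemma~\ref{lem:least} adapts the argument with Newton's identities used in \cite{BC,HC}. We have not found Theorem~\ref{thm:descent} or Proposition~\ref{prop:coprime} in the literature. The proofs below do not depend on any of the results just cited.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tangent products}
Throughout, the support of $F=\prod_dc_d^{h_d}$ consists of divisors of $N=2^tM$, with $M$ odd. For a general tangent product, $N$ may be any common multiple of the support. The function $\alpha(k)$ depends only on $\gcd(k,M)$. The function $\beta(k)$ depends only on $\gcd(k,M)$ and on the $2$-adic valuation $v_2(k)$, and it equals $1$ for odd $k$. We put
\[
\chi:=\alpha\beta,\qquad B:=\{k\in\ZZ:\beta(k)=-1\}\subset2\ZZ.
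\]

We have $c_d^{\,h}=1+2hx^d+O(x^{2d})$. Consequently, if $n$ is the least element of $S(F)$ not divisible by a given integer $g$, then $F_n=2h_n$. In particular $F$ determines its exponents, and
\begin{equation}\label{eq:gcd}
F\in\ZZ[[x^g]]\quad\text{if and only if}\quad S(F)\subset g\ZZ.
\end{equation}

The even factor can be written as $E(x)=E^\flat(x^2)$, where $E^\flat:=\prod_dc_d^{h_{2d}}$. The functions $\alpha^\flat,\beta^\flat$ attached to $E^\flat$ satisfy
\begin{equation}\label{eq:flat}
\alpha^\flat(m)=\beta(2m),\qquad \beta^\flat(2^am)=\beta(2m)\,\beta(2^{a+1}m)\qquad(m\text{ odd},\ a\ge1).
\end{equation}

\subsection{The situation modulo $2$ and modulo $4$}

\begin{lemma}[Reduction modulo $2$]\label{lem:mod2}
Let $P$ be a cyclotomic Littlewood polynomial of length $N$ with $a_0=1$. Then $F_P$ is a tangent product whose support consists of divisors of $N$.
\end{lemma}

\begin{proof}
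Over $\FF_2$ we have $(x-1)P=(x^M-1)^{2^t}$, and $\Phi_{2^am}=\Phi_m^{\varphi(2^a)}$ for odd $m$. The polynomials $\Phi_m$ with $m$ odd are square-free and pairwise coprime over $\FF_2$. So if $\Phi_{2^am}$ divides $P$, then $m\mid M$ and $\varphi(2^a)\le2^t$, which gives $2^am\mid2N$. Hence $F_P$ is a product of integer powers of the polynomials $1-x^n$ with $n\mid2N$. The sign is fixed by $F_P(0)=1$.

Repeated use of $1-x^{2d}=c_d\,(1-x^d)^2$ now gives
\[
F_P=\prod_{d\mid N}c_d^{h_d}\prod_{m\mid M}(1-x^m)^{g_m}
\]
with integer exponents. Both $F_P$ and the $c_d$ reduce to $1$ modulo $2$, so the last product equals $1$ in $\FF_2(x)$. If $m$ were the largest index with $g_m\ne0$, that product would have a zero or a pole at the primitive $m$-th roots of unity over $\FF_2$. Thus all $g_m$ vanish.
\end{proof}

\begin{lemma}[Linearisation modulo $4$]\label{lem:mod4}
For every tangent product $F$ and every $k\ge1$,
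\begin{equation}\label{eq:mod4}
F_k\equiv1-\chi(k)\pmod4.
\end{equation}
Hence $F_k^2\ge2(1-\chi(k))$, with equality if and only if $F_k\in\{-2,0,2\}$. If $F$ is alternating and $F/(1-x)=\sum_ka_kx^k$, then $a_k=\chi(k)a_{k-1}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Write $c_d=1+2u_d$ with $u_d=\sum_{i\ge1}x^{di}$. Then $c_d^2\equiv1\pmod4$, so $F\equiv1+2\sum_dh_du_d\pmod4$. This is \eqref{eq:mod4}, and the inequality follows. In the alternating case $F_k=a_k-a_{k-1}$ is divisible by $4$ exactly when $a_k=a_{k-1}$.
\end{proof}

Applied to $E$, the lemma gives $E_k\equiv1-\beta(k)\pmod4$. So if $E$ is reduced, then for $k\ge1$ we have $E_k\ne0$ exactly when $k\in B$.

\subsection{Correlations}
For a periodic function $w$ on $\ZZ$, let $\mean{w(k)}$ denote its mean over a period. We shall use repeatedly that $\mean{(-1)^kw(k)}=0$ if $w$ has an odd period.

\begin{lemma}[Correlation]\label{lem:corr}
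Let $F$ be reduced. Then $(F_k)_{k\ge1}$ and $(E_k)_{k\ge1}$ are the restrictions of $2N$-periodic functions $F[k]$ and $E[k]$ on $\ZZ$, and for every integer $s$,
\begin{equation}\label{eq:corr}
\mean{(-1)^kF[k]\,F[k+s]}=\eta\,\mean{E[k]\,E[k+s]}.
\end{equation}
\end{lemma}

\begin{proof}
The poles of $F$ and $E$ are $2N$-th roots of unity, and both functions are finite at infinity. The coefficients of $F$ are bounded, so its poles are simple. By \eqref{eq:square} the poles of $E$ are simple too. Thus each $G\in\{F,E\}$ has an expansion
\[
G(x)=\text{const}+\sum_{\zeta^{2N}=1}\frac{r_\zeta}{1-\zeta x},
\]
and we may take $G[k]:=\sum_\zeta r_\zeta\zeta^k$.

Since $c_d(1/x)=-c_d(x)$, we have $G(1/x)=\varepsilon_GG(x)$ for a sign $\varepsilon_G$, and $\varepsilon_F\varepsilon_E=\eta$. As $1/(1-\zeta/x)=-\sum_{k\ge1}\zeta^{-k}x^k$, it follows that $G[-k]=-\varepsilon_GG[k]$ for $k\ge1$. By periodicity this holds for all $k$.

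Now let $n\to\infty$ with $n\equiv-s\pmod{2N}$, so that $G[n-k]=-\varepsilon_GG[k+s]$. The coefficients of $x^n$ on the two sides of \eqref{eq:square} are
\[
-\varepsilon_F\,n\,\mean{(-1)^kF[k]F[k+s]}+O(1)\qquad\text{and}\qquad-\varepsilon_E\,n\,\mean{E[k]E[k+s]}+O(1).
\]
Dividing by $n$ gives \eqref{eq:corr}.
\end{proof}

We also need a symmetry of three consecutive integers.

\begin{lemma}[Three consecutive integers]\label{lem:three}
Let $k$ be uniformly distributed modulo $2N$. The joint distribution of
\[
k\bmod 2^{t+1},\qquad\gcd(k,M),\qquad\gcd(k+i,M),\qquad\gcd(k+i',M)
\]
is the same for each of the pairs $(i,i')=(1,2),\ (2,1),\ (-1,1),\ (-1,-2)$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem it suffices to work modulo one odd prime power $p^a$ exactly dividing $M$. The numbers $k,k+i,k+i'$ are three consecutive integers in some order, so at most one of them is divisible by $p$. For $1\le v\le a$, the probability that a specified one has greatest common divisor $p^v$ with $p^a$ depends only on $p^a$ and $v$. These probabilities determine the joint distribution.
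\end{proof}

\subsection{The least odd element}
We write $F=U+V$, where $U$ collects the terms of even degree and $V$ those of odd degree. Then \eqref{eq:square} becomes
\begin{equation}\label{eq:pyth}
U^2-V^2=E^2.
\end{equation}

\begin{lemma}[Least odd element]\label{lem:least}
Let $F$ be reduced, suppose that $S(F)$ has an odd element, and let $j$ be the least one.
\begin{enumerate}
\item[(i)] We have $h_j=\pm1$ and $\alpha(j)=-1$. Moreover $V=2h_jx^j+O(x^{j+1})$ and $U=E+2x^{2j}+O(x^{2j+1})$.
\item[(ii)] If $g$ divides $j$ and every even element of $S(F)$, then $g$ divides every element of $S(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F=E\cdot(1+2h_jx^j+O(x^{j+1}))$, and $E$ has only terms of even degree. This gives the expansion of $V$, and $h_j=\pm1$ because $F$ is reduced. Hence $\alpha(j)=-1$. The expansion of $U$ follows from $U-E=V^2/(U+E)$.

For (ii), suppose that $n$ is the least element of $S(F)$ not divisible by $g$. All such elements are odd, and $n>j$. Put $G:=\prod_{g\mid d}c_d^{h_d}\in\ZZ[[x^g]]$. Then
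\[
F=G\cdot\Bigl(1+2\sum_{g\nmid d}h_dx^d+O(x^{2n})\Bigr).
\]
Consider the coefficient of $x^{n+j}$, noting that $n+j<2n$. We have $G_{n+j}=0$, since $g\nmid n+j$. The term indexed by $d$ contributes $2h_dG_{n+j-d}$, where $n+j-d$ is odd and at most $j$. The first term of odd degree in $G$ is $2h_jx^j$, so only $d=n$ contributes. Therefore $F_{n+j}=4h_nh_j$, and $F$ is not reduced. This is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:mod4} and~\ref{thm:descent}}

\begin{proof}[Proof of Theorem~\ref{thm:mod4}]
The coefficients of $F_P/(1-x)=P/(1-x^N)$ are those of $P$, repeated periodically. So the tangent product of Lemma~\ref{lem:mod2} is alternating. By Lemma~\ref{lem:mod4} we have $a_k=\chi(1)\cdots\chi(k)$, which is \eqref{eq:signs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
By Lemma~\ref{lem:mod4},
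\[
F[k]^2=2(1-\alpha(k))+2\alpha(k)(1-\beta(k)).
\]
The first summand has the odd period $M$, and the second vanishes for odd $k$. So \eqref{eq:corr} with $s=0$ gives
\[
\mean{E[k]^2}=\mean{2\eta\,\alpha(k)\,(1-\beta(k))}\le\mean{2(1-\beta(k))}\le\mean{E[k]^2},
\]
where the last step is Lemma~\ref{lem:mod4} applied to $E$. Both inequalities hold term by term, so both are equalities for every $k$. The first says that $\alpha(k)=\eta$ on $B$. The second says that $E$ is reduced.
\end{proof}

\subsection{Coefficients at distance two}
In this subsection $F$ is alternating. Lemma~\ref{lem:mod4} gives $F_k=a_{k-1}(\chi(k)-1)$ and $a_{k-1}a_{k+1}=\chi(k)\chi(k+1)$. Therefore
\begin{equation}\label{eq:two}
F[k]\,F[k+2]=-(1-\chi(k))\,\chi(k+1)\,(1-\chi(k+2)).
\end{equation}

\begin{lemma}[Distance two]\label{lem:two}
Let $F$ be alternating, and let $k\in B$.
\begin{enumerate}
\item[(i)] If $k+2\in B$, then $E[k]\,E[k+2]=-4$.
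\item[(ii)] If $\alpha(k+1)=-\eta$ and $\alpha(k+2)=\eta$, then $k+2\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof we write arguments of $\alpha,\beta,\chi$ as subscripts. Let $b_k=(1-\beta_k)/2$ be the indicator function of $B$. Expand \eqref{eq:two}, multiply by $(-1)^k$ and take means. The terms $\chi_k\chi_{k+1}$ and $\chi_{k+1}\chi_{k+2}$ cancel each other, so \eqref{eq:corr} with $s=2$ becomes
\begin{equation}\label{eq:lag}
\eta\,\mean{E[k]E[k+2]}=\mean{(-1)^k\chi_k}+\mean{(-1)^k\chi_{k-1}\chi_k\chi_{k+1}}.
\end{equation}
By Theorem~\ref{thm:descent}, the first mean on the right is $-2\mean{b_k\alpha_k}=-2\eta\mean{b_k}$.

For the second, put $T_k:=\alpha_{k-1}\alpha_k\alpha_{k+1}$, which has odd period. Since $b$ vanishes at odd integers,
\[
(-1)^k\beta_{k-1}\beta_k\beta_{k+1}=(-1)^k-2b_k+2b_{k-1}+2b_{k+1}-4b_{k-1}b_{k+1}.
\]
So the second mean equals
\[
-2\mean{b_kT_k}+2\mean{b_kT_{k+1}}+2\mean{b_kT_{k-1}}-4\mean{b_kb_{k+2}T_{k+1}}.
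\]
Recall that $\alpha=\eta$ on $B$. By Lemma~\ref{lem:three}, each of the first three means here equals $\eta\mean{b_k\alpha_{k+1}\alpha_{k+2}}$. The fourth equals $\mean{b_kb_{k+2}\alpha_{k+1}}$. Multiplying \eqref{eq:lag} by $\eta$, we obtain
\begin{equation}\label{eq:lag2}
\mean{E[k]E[k+2]}+4\mean{b_kb_{k+2}\,\eta\alpha_{k+1}}+2\mean{b_k(1-\alpha_{k+1}\alpha_{k+2})}=0.
\end{equation}

Let $w_k$ be the indicator function of the conditions $k\in B$, $\alpha_{k+1}=-\eta$, $\alpha_{k+2}=\eta$. By Lemma~\ref{lem:three}, the two ways in which $\alpha_{k+1}$ and $\alpha_{k+2}$ can differ are equally frequent for $k\in B$. Hence the last term of \eqref{eq:lag2} is $8\mean{w_k}$. Also, $k+2\in B$ implies $\alpha_{k+2}=\eta$, so that
\[
b_kb_{k+2}\,\eta\alpha_{k+1}=b_kb_{k+2}-2w_kb_{k+2}.
\]
Thus \eqref{eq:lag2} reads
\[
\mean{E[k]E[k+2]+4b_kb_{k+2}}+8\mean{w_k(1-b_{k+2})}=0.
\]
Since $E$ is reduced, $|E[k]|=2b_k$. Both expressions being averaged are therefore non-negative for every $k$, and so both vanish identically. This gives (i) and (ii).
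\end{proof}

For a divisor $m$ of $M$, let $B_m:=\{a\ge1:2^am\in B\}$. We call $m$ \emph{occupied} if $B_m$ is non-empty, and \emph{full} if $B_m$ contains every $a\ge1$. By Theorem~\ref{thm:descent}, an occupied $m$ has $\alpha(m)=\eta$. We call a triple of divisors of $M$ \emph{admissible} if its members are pairwise coprime and, in case $3\mid M$, one of them is divisible by $3$.

\begin{lemma}[Triples]\label{lem:triples}
Let $F$ be alternating, and let $(m_0,m_1,m_2)$ be admissible. If $m_0$ is occupied, $\alpha(m_1)=-\eta$ and $\alpha(m_2)=\eta$, then $m_0$ and $m_2$ are full.
\end{lemma}

\begin{proof}
Let $a,a'$ be positive integers, exactly one of which equals $1$. By the Chinese remainder theorem there is an integer $k$ with
\[
v_2(k)=a,\qquad v_2(k+2)=a',\qquad\gcd(k+i,M)=m_i\quad(i=0,1,2).
\]
Here a prime factor of $M$ dividing none of the $m_i$ is at least $5$, and we take $k\equiv1$ modulo such a prime. By Lemma~\ref{lem:two}(ii), $a\in B_{m_0}$ implies $a'\in B_{m_2}$. As $\alpha(m_0)=\eta$, the same argument applies to $(m_2,m_1,m_0)$ and gives the converse.

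Since $B_{m_0}$ is non-empty, there are two possibilities. Either both divisors are full, or one of the sets $B_{m_0},B_{m_2}$ is $\{1\}$ and the other is $\{2,3,\dots\}$. In the second case \eqref{eq:flat} gives
\[
\beta^\flat(2m_0)=\beta^\flat(2m_2)=-1\qquad\text{and}\qquad\alpha^\flat(2m_0)\ne\alpha^\flat(2m_2).
\]
This contradicts Theorem~\ref{thm:descent} for the reduced tangent product $E^\flat$.
\end{proof}

\begin{proposition}[Coprime pairs]\label{prop:coprime}
Let $F$ be alternating, with $h_1=0$. Let $m$ and $m_0$ be coprime divisors of $M$ such that $\alpha(m)=-1$ and $m_0$ is occupied. Then $\eta=-1$ and $m$ is full.
\end{proposition}

\begin{proof}
Note that $\alpha(1)=1$. We first show that $m$ is full if $\eta=-1$, and that $1$ is full if $\eta=1$. In each case this follows from Lemma~\ref{lem:triples}, applied to the triples in the table. Where two triples are listed, the first shows that $3$ is occupied.
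\[
\begin{array}{l|l|l}
 & \eta=-1 & \eta=1\\ \hline
3\nmid M\text{ or }3\mid mm_0 & (m_0,1,m) & (m_0,m,1)\\
\text{otherwise, with }\alpha(3)=1 & (m_0,3,m) & (m_0,m,3),\ (3,m,1)\\
\text{otherwise, with }\alpha(3)=-1 & (m_0,1,3),\ (3,1,m) & (m_0,3,1)
\end{array}
\]

It remains to exclude $\eta=1$. Since $\alpha(m)=-1$, the support has a least odd element $j$, and $j\ge3$. We have $\alpha(j)=-1$. Also $\alpha(j-1)=\alpha(j+1)=1$, because the odd divisors of $j\pm1$ are smaller than $j$.

Choose $n\in\{j-1,j+1\}$ with $3\mid jn$. The triple $(1,j,\gcd(n,M))$ is admissible and $1$ is occupied, so Lemma~\ref{lem:triples} gives $n\in B$. Now apply Lemma~\ref{lem:two}(ii), with $k=n$ if $n=j-1$ and with $k=-n$ if $n=j+1$. As $\alpha$ and $\beta$ are even functions, we find that both $j-1$ and $j+1$ lie in $B$. By Lemma~\ref{lem:two}(i), $E_{j-1}E_{j+1}=-4$. Since $j+1<2j$, Lemma~\ref{lem:least}(i) then gives
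\[
F_{j-1}F_{j+1}=-4.
\]
But $\chi(j-1)=\chi(j)=\chi(j+1)=-1$, so \eqref{eq:two} gives $F_{j-1}F_{j+1}=4$. This is a contradiction.
\end{proof}

\subsection{Coefficients supported on the multiples of two primes}
The following consequence of the descent is needed only for cases (ii) and (iii) of Theorem~\ref{thm:main}.

\begin{lemma}[Two primes]\label{lem:primes}
Let $F$ be reduced, and let $p,q$ be distinct odd primes. Suppose that $F_k=0$ for every $k\ge1$ prime to $pq$. Then $F\in\ZZ[[x^p]]$ or $F\in\ZZ[[x^q]]$.
\end{lemma}

\begin{proof}
We use induction on the sum of the elements of $S(F)$, the case $F=1$ being trivial. If all elements are even, we apply the induction hypothesis to $E^\flat$. Otherwise let $j$ be the least odd element.

By Theorem~\ref{thm:descent}, $E$ is reduced. It also satisfies the hypothesis of the lemma. Indeed, let $k\ge1$ be prime to $pq$, with odd part $m$. Then $F_k=F_m=0$, so $\chi(k)=\chi(m)=1$. Hence $\beta(k)=\alpha(k)=\alpha(m)=1$ and $E_k=0$. By induction we may therefore assume that $E\in\ZZ[[x^q]]$. If $q\mid j$, then Lemma~\ref{lem:least}(ii) and \eqref{eq:gcd} give $F\in\ZZ[[x^q]]$. So suppose that $q\nmid j$. Then $p\mid j$, because $F_j\ne0$.

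For $W\in\{U,V\}$, let $W^{(p)}$ be the sum of the terms of $W$ whose degree is divisible by $p$ but not by $q$, and define $W^{(q)}$ symmetrically. The terms of $W^2$ of degree prime to $pq$ add up to $2W^{(p)}W^{(q)}$, and $E^2$ has no such terms. So \eqref{eq:pyth} gives
\[
U^{(p)}U^{(q)}=V^{(p)}V^{(q)}.
\]
By Lemma~\ref{lem:least}(i), the series $U^{(p)}$ and $V^{(p)}$ have orders $2j$ and $j$ at $x=0$. If the two sides were non-zero, then $j=\ord V^{(q)}-\ord U^{(q)}$ would be divisible by $q$. Hence $U^{(q)}=V^{(q)}=0$, which means that $F\in\ZZ[[x^p]]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}
The set of lengths in the theorem is closed under taking divisors, so we may use induction on $N$. The case $N=1$ is trivial. Let $P$ be a cyclotomic Littlewood polynomial of length $N\ge2$. The form \eqref{eq:product} is preserved by $P(x)\mapsto\pm P(\pm x)$, so we may assume that $a_0=a_1=1$. Then $F:=F_P$ is alternating and $h_1=0$.

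It suffices to show that $F\in\ZZ[[x^p]]$ for some prime $p\mid N$. In that case $a_k=a_{k-1}$ whenever $p\nmid k$. So $P(x)=\Phi_p(x)Q(x^p)$, where $Q$ is a cyclotomic Littlewood polynomial of length $N/p$, and the induction hypothesis applies to $Q$.

Suppose that there is no such prime. By \eqref{eq:gcd}, the support $S(F)$ is then non-empty and has greatest common divisor $1$. Let $j\ge3$ be its least odd element. By Theorem~\ref{thm:descent}, $E$ and $E^\flat$ are reduced.

\smallskip
\emph{Step 1: three facts valid for every $N$.}
\begin{enumerate}
\item[(a)] No prime factor of $j$ divides all elements of $S(E)$. In particular $E\ne1$.
\item[(b)] If $j$ is prime to some element of $B$, then $\eta=-1$ and $2j\in B$.
\item[(c)] The divisor $1$ is not occupied.
\end{enumerate}
Here (a) is Lemma~\ref{lem:least}(ii), and (b) is Proposition~\ref{prop:coprime} with $m=j$. If $1$ were occupied, then (b) would give $\eta=-1$, whereas Theorem~\ref{thm:descent} would give $\eta=\alpha(1)=1$. This proves (c).

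\smallskip
\emph{Step 2: the least element of $S(E)$ does not divide all the others.} Let $e$ be this element. Then $E_e=2h_e\ne0$, so $e\in B$. Suppose that $e$ divides every element of $S(E)$. By (a) it is prime to $j$, so (b) gives $2j\in B$. Since $E\in\ZZ[[x^e]]$, we get $e\mid2j$, and hence $e=2$. This contradicts (c).

\smallskip
\emph{Step 3: case \textup{(i)}.} If $t\le1$, all elements of $S(E^\flat)$ are odd. By Lemma~\ref{lem:least}(ii) for $E^\flat$, the least of them divides all the others. This contradicts Step~2.

\smallskip
\emph{Step 4: case \textup{(ii)}.} From now on $M$ has at most three distinct prime factors. We claim that
\begin{equation}\label{eq:nostar}
E\notin\ZZ[[x^p]]\qquad\text{for every odd prime }p.
\end{equation}
Suppose that $E\in\ZZ[[x^p]]$. Then $p\mid M$, and $p\nmid j$ by (a). So $j$ has at most two distinct prime factors, and $2j\notin B$. By (b), every element of $B$ is divisible by a prime factor of $j$. Hence $E\in\ZZ[[x^q]]$ for some prime $q\mid j$, either trivially or by Lemma~\ref{lem:primes}. This contradicts (a), and proves \eqref{eq:nostar}.

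By \eqref{eq:nostar} and Lemma~\ref{lem:primes}, for any two odd primes there is a positive element of $B$ divisible by neither. By (c), every element of $B$ has a common factor with $M$. These two statements are incompatible if $M$ has at most two distinct prime factors.

\smallskip
\emph{Step 5: case \textup{(iii)}.} Let $M=pqr$. The same two statements show that $p$, $q$ and $r$ are all occupied. Every divisor $m\ne M$ of $M$ is prime to one of them.

Suppose first that $\eta=1$. By Proposition~\ref{prop:coprime}, $\alpha(m)=1$ for all divisors $m\ne M$. So $j=M$, and this is the only odd element of $S(F)$. Moreover $F_k=0$ for all odd $k$ not divisible by $M$, so $V\in\ZZ[[x^M]]$. Now $V=EW$, where $W\in\ZZ[[x^M]]$ is the non-zero sum of the terms of odd degree in $c_M^{h_M}$. Hence $E\in\ZZ[[x^M]]$, contradicting \eqref{eq:nostar}.

Suppose finally that $\eta=-1$. An occupied divisor $m\ne M$ has $\alpha(m)=-1$, so it is full by Proposition~\ref{prop:coprime}. Thus for every divisor $m\ne M$ the value $\beta(2^am)$ is independent of $a\ge1$. By \eqref{eq:flat}, $\beta^\flat(k)=1$ unless $M\mid k$. The even factor of $E^\flat$ is reduced by Theorem~\ref{thm:descent}, so it lies in $\ZZ[[x^M]]$.

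In view of \eqref{eq:nostar}, $S(E^\flat)$ must therefore have a least odd element $j'$. It divides $M$, and hence divides all even elements of $S(E^\flat)$. By Lemma~\ref{lem:least}(ii), $E^\flat\in\ZZ[[x^{j'}]]$, so \eqref{eq:nostar} forces $j'=1$. But then $\beta(2)=\alpha^\flat(1)=-1$ by Lemma~\ref{lem:least}(i), contradicting (c).\qed

\subsection{Proof of Corollary~\ref{cor:count}}\label{sec:count}
For a set $D$ of proper divisors of $N$, let $P_{N,D}$ be the polynomial with coefficients \eqref{eq:signs}. Different sets give different polynomials, as one sees from the coefficient indexed by the least element of their symmetric difference. For $N\ge2$ and a prime $p\mid N$ we have
\[
P_{N,D}(-x)=P_{N,\,D\triangle\{1\}}(x),\qquad P_{N,\,pD'}(x)=\Phi_p(x)\,P_{N/p,\,D'}(x^p),
\]
where $D'$ is any set of proper divisors of $N/p$.

Call $D$ a \emph{chain} if it is totally ordered by divisibility. A chain not containing $1$ has the form $pD'$ for some prime $p\mid N$ and some chain $D'$. By induction on $N$, the products \eqref{eq:product} are therefore exactly the polynomials $\pm P_{N,D}$ with $D$ a chain. The chains not containing $1$ correspond to the ordered factorisations of $N$. Allowing for the element $1$ and for the overall sign gives $4H(N)$.\qed

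\begin{remark}[The role of finiteness]
Lemma~\ref{lem:corr} uses in an essential way that the support is finite. Gauss's identity
\[
\prod_{d\ge1}c_d^{-1}=1+2\sum_{n\ge1}(-1)^nx^{n^2}=(1-x)\sum_{k\ge0}(-1)^{\lfloor\sqrt k\rfloor}x^k
\]
exhibits an infinite alternating product whose support is not a chain. Its finite subproducts over $d\le n$ look alternating up to degree $n$. So no argument that inspects a bounded number of initial coefficients can exclude, for all $N$, a support that is not a chain.
\end{remark}

\section{Some questions}\label{sec:questions}
Conjecture~\ref{conj} remains open for the multiples of $4$ that have at least three distinct odd prime factors and are not covered by Theorem~\ref{thm:main}(iii). The proof suggests two ways forward.
\begin{enumerate}
\item If $F\ne1$ is a reduced tangent product, must the least element of $S(F)$ divide all the others? Steps 1 and 2 of Section~\ref{sec:mainproof} use no hypothesis on $N$, so a positive answer, applied to $E$, would prove the conjecture in full. The identity
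\[
c_a^{-1}c_b^{-1}c_{a+b}^{-1}=c_a^{-1}+c_b^{-1}-c_{a+b}^{-1}
\]
shows one difficulty. For coprime $a$ and $b$, the non-constant coefficients of this product lie in $\{-2,0,2\}$ in all degrees below $ab$.
\item Is there a direct proof that the even factor of an alternating tangent product is again alternating? Theorem~\ref{thm:descent} shows that it is reduced, and Lemma~\ref{lem:two}(i) shows that its non-zero coefficients at distance $2$ have opposite signs.
\end{enumerate}

\end{document}
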